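\documentclass[12pt]{amsart}
\usepackage{times,amssymb}
\usepackage{hyperref}

\parskip=\smallskipamount

\newtheorem{Thm}{Theorem}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Notation}[Thm]{Notation}
\newtheorem{Example}[Thm]{Example}

\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\mf}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ip}[2]{\left\langle{#1},{#2}\right\rangle}
\newcommand{\norm}[1]{\left\|{#1}\right\|}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Type III factors from free cumulants]{Type III factors from free cumulants and Fock spaces with depth two action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study joint distributions, not assumed to be tracial, whose free cumulants are close to those of a non-degenerate free Gaussian system. Every self-adjoint family of such cumulants defines a state. Although no symmetry is imposed, this state is faithful on the von Neumann algebra it generates, and the algebra is a full solid factor. It is a free group factor if a certain power series substitution is inner, and is of type III otherwise. The results apply to all large free convolution powers of any bounded distribution with non-degenerate covariance. In particular they apply, at weak coupling, to every Fock space with depth two action over a finite-dimensional algebra.
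\end{abstract}

\maketitle

\section{Introduction}

A Fock space construction produces a family of field operators, and with it a von Neumann algebra. Most of what is known about such algebras relies on a symmetry built into the vacuum state. Either the state is a trace, as for the free group factors, or it satisfies the KMS condition for a prescribed linear flow, as for the free Araki--Woods factors \cite{Shl97}. The symmetry supplies right versions of the field operators, which generate the commutant. For most values of the parameters in a construction there is no such symmetry, and it is not even clear whether the commutant is non-trivial. In this paper we show that near a free Gaussian system, the symmetry appears on its own. Every distribution there satisfies the KMS condition for a flow, in general a non-linear one, and this flow determines whether the algebra is a free group factor or of type III.

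The motivating example is the construction of Anshelevich and Mashburn \cite{AM21}. Its data are a unital $\ast$-algebra $\mc{B}$ with a faithful positive functional $\phi$, a map $\gamma$ with $\gamma + \phi$ completely positive, and a map $\Lambda : \mc{B} \otimes \mc{B} \to \mc{B}$ with a symmetry property. The field operators act on a deformed Fock space of $\mc{B}$ by
\[
\begin{split}
X(b)(u_1 \otimes u_2 \otimes \ldots) = b \otimes u_1 \otimes u_2 \otimes \ldots & + \Lambda(b \otimes u_1) \otimes u_2 \otimes \ldots \\
& + (\gamma + \phi)[b u_1] u_2 \otimes \ldots,
\end{split}
\]
and generate a von Neumann algebra $\Gamma_{\gamma, \Lambda}(\mc{B}, \phi)$. This setting includes the free Meixner states of \cite{Ans07} and the Brownian motions of \cite{LS08}. Describing the algebra is one of the aims of \cite{AM21}. The structure results obtained there assume that the vacuum state is tracial, which requires several identities between $\phi$, $\gamma$ and $\Lambda$.

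We recall three lines of earlier work. In \cite{Ric06}, Ricard treated the $t$-Gaussians, for which $\Lambda = 0$ and $\gamma$ is a multiple of $\phi$. Their vacuum state is not tracial, but the algebra is $L(\mf{F}_d)$ or $L(\mf{F}_d) \oplus B(\ell^2)$. Algebras for other special parameters were studied in \cite{AM22}, and for periodic interacting Fock spaces in \cite{CLR26}. In \cite{GS14}, Guionnet and Shlyakhtenko proved that tracial free Gibbs laws near a semicircular system generate $L(\mf{F}_d)$. Nelson extended this to free Araki--Woods factors \cite{Nel15}, and determined the type under finite free Fisher information \cite{Nel17}. In his results the state is faithful, and the modular group acts linearly on the generators, by assumption. Finally, in \cite{BV95}, Bercovici and Voiculescu showed that in one variable, every small analytic perturbation of the semicircular cumulants comes from a probability measure.

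Our setting is the following. Fix $d \geq 2$ and a positive definite complex $d \times d$ matrix $Q$. Let $\psi$ be a self-adjoint unital functional on $\mf{C}\langle x_1, \ldots, x_d \rangle$ whose free cumulants of order $n$ differ by at most $\eps^n$ from those of the free Gaussian system with covariance $Q$. We prove that for $\eps \leq \eps_0(d,Q)$, with no other hypotheses:
\begin{itemize}
\item
$\psi$ is a state. It is the vacuum distribution of operators $X_1, \ldots, X_d$ on the full Fock space which are close in norm to the Gaussian ones (Theorem~\ref{Thm:Positive} and Proposition~\ref{Prop:Operators}).
\item
$\psi$ is faithful on $M = W^\ast(X_1, \ldots, X_d)$. Its modular group satisfies $\sigma_{-i}(X_j) = Y_j(X)$, for power series $Y_j$ obtained from the cumulants by a convergent iteration (Theorem~\ref{Thm:Modular}).
\item
$M$ is a solid full factor (Corollary~\ref{Cor:Solid} and Theorem~\ref{Thm:Full}).
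\item
If there is an invertible formal power series $k$ such that
\[
Y_j = k^{-1} x_j k, \qquad j = 1, \ldots, d,
\]
then $M \simeq L(\mf{F}_d)$. Otherwise $M$ is of type $\mathrm{III}_\lambda$ for some $0 < \lambda \leq 1$ (Theorem~\ref{Thm:Type}).
\end{itemize}

After rescaling, these results apply to all large free convolution powers of any bounded distribution with positive definite covariance, even of a pure state. The type III case is the generic one. For instance, it occurs for the cumulant generating function
\begin{equation}
\label{Eq:Cubic}
z_1^2 + z_2^2 + z_3^2 + s (z_1 z_2 z_3 + z_3 z_2 z_1)
\end{equation}
for all small real $s \neq 0$. Replacing $\phi$ by $t \phi$ in \cite{AM21} amounts to taking a free convolution power. So we obtain the structure of $\Gamma_{\gamma, \Lambda}(\mc{B}, t\phi)$ for finite-dimensional $\mc{B}$, arbitrary $\gamma$ and $\Lambda$, and large $t$. For commutative $\mc{B}$ and $\Lambda(u \otimes v) = \Lambda(u) v$, we list exactly the parameters for which it is a free group factor.

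The results are perturbative. Some restriction on $\eps$ is necessary by \cite{Ric06}, and finiteness of $d$ is necessary by Example~\ref{Example:Continuous}. We do not determine $\lambda$ in general. However, Example~\ref{Example:III-1} shows that $M$ need not be the algebra of any finite Gaussian system, so the transport theorems above cannot hold in our generality.

The paper is organized as follows. In Section~\ref{Section:Construction} we construct conjugate variables and the series $Y_j$ from the cumulants. In Section~\ref{Section:Fock} we use them to prove positivity and build the Fock space representation. Section~\ref{Section:Modular} identifies the modular group and the commutant, and Section~\ref{Section:Gap} proves fullness. In Section~\ref{Section:Trace} we determine when $M$ has a trace. Section~\ref{Section:Examples} contains the applications.

\section{The construction}
\label{Section:Construction}

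\begin{Notation}
For a word $w = w_1 \ldots w_n$ in the letters $1, \ldots, d$, denote $\abs{w} = n$, $w^{op} = w_n \ldots w_1$, and $x_w = x_{w_1} \ldots x_{w_n}$. Let $\mc{A}_r$ be the Banach $\ast$-algebra of power series $a = \sum_w a_w x_w$ in self-adjoint non-commuting variables with
\[
\norm{a}_r = \sum_w \abs{a_w} r^{\abs{w}} < \infty.
\]
We also write $\norm{\cdot}_r$ for the norm of an operator on $\mc{A}_r$. Denote by $\rho(b) : a \mapsto ab$ the operator of right multiplication. If $r \geq 1$ and $T, T'$ are $d$-tuples of operators of norm at most $r/2$, then telescoping each monomial gives
\begin{equation}
\label{Eq:Lipschitz}
\norm{a(T) - a(T')} \leq \norm{a}_r \max_j \norm{T_j - T_j'}.
\end{equation}
\end{Notation}

\begin{Defn}
Throughout, $d \geq 2$ and $Q$ is a positive definite $d \times d$ matrix. Set $Q_w = Q_{ij}$ for $w = ij$, and $Q_w = 0$ for $\abs{w} \neq 2$. Let $\psi$ be a unital linear functional on polynomials, with free cumulants $\kappa_w = R[x_{w_1}, \ldots, x_{w_n}]$. We call $\psi$ \emph{$\eps$-Gaussian} if for all non-empty $w$,
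\[
\kappa_{w^{op}} = \overline{\kappa_w}, \qquad \abs{\kappa_w - Q_w} \leq \eps^{\abs{w}}.
\]
The first condition says that $\psi[a^\ast] = \overline{\psi[a]}$. Positivity is not assumed.
\end{Defn}

\begin{Notation}
Until Section~\ref{Section:Examples}, $\psi$ is $\eps$-Gaussian. Constants $C, r_0, r_1$ depend only on $d$ and $Q$, and all radii satisfy $r \geq r_0$. A statement involving $r$ is asserted for $\eps$ sufficiently small depending on $r$. For a series $a$ depending on $\psi$, we write $a = o(1)$ if for each fixed $r$, $\norm{a}_r \to 0$ as $\eps \to 0$, uniformly in $\psi$. For vectors and operators in a Hilbert space, $o(1)$ refers to the usual norm. Each conclusion about $M$ uses finitely many radii, and so holds for $\eps \leq \eps_0(d,Q)$. The superscript $0$ marks objects corresponding to the Gaussian functional, $\kappa_w = Q_w$.
\end{Notation}

For a monomial $a$, define
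\[
D_j a = \sum_{a = a' x_j a''} a' \psi[a''], \qquad D_j' a = \sum_{a = a' x_j a''} \psi[a'] a'',
\]
\[
f_w[a] = \sum_{a = a_0 x_{w_1} a_1 \ldots x_{w_n} a_n} \psi[a_0] \psi[a_1] \ldots \psi[a_n].
\]
Thus $f_\emptyset = \psi$ and $f_{jw} = f_w \circ D_j'$. The moment-cumulant formula gives $\abs{\psi[x_w]} \leq C^{\abs{w}}$. So for large $r_0$ these maps extend to $\mc{A}_r$, the functionals have norm at most $1$, and
\[
\norm{D_j}_r, \ \norm{D_j'}_r \leq 2/r \leq 1.
\]
We will use the product rules
\begin{equation}
\label{Eq:Product}
D_j(ab) = a D_j b + \sum_{a = a' x_j a''} a' \psi[a'' b], \qquad f_j[ab] = \psi[a D_j b] + \psi[(D_j' a) b].
\end{equation}
Sorting non-crossing partitions by the block of the first, or of the last, element gives the standard recursions
\begin{equation}
\label{Eq:Recursion}
\psi[x_i a] = \sum_w \kappa_{iw} f_w[a], \qquad \psi[a x_i] = \sum_w \kappa_{wi} f_w[a].
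\end{equation}

In the tracial case, elements representing the functionals $f_w$ are Voiculescu's higher order conjugate variables \cite{Voi98}; see \cite{Jek26} for a recent use of them together with \eqref{Eq:Recursion}. We construct such elements by treating \eqref{Eq:Recursion} as a fixed point equation.

\begin{Prop}
\label{Prop:Conjugate}
Let $\xi^0 = \overline{Q}^{-1} x$, a column of linear polynomials. There are series $\xi_j = \xi_j^0 + o(1)$ such that, denoting
\[
E_j = \rho(\xi_j) - D_j, \qquad \xi_w = E_{w_1} \ldots E_{w_n} 1,
\]
we have $x_i = \sum_w \kappa_{wi} \xi_w$, and $\psi[a \xi_w] = f_w[a]$ for all $w$ and all $a \in \mc{A}_r$.
\end{Prop}

\begin{proof}
The first equation says that
\[
(\overline{Q} \xi)_i = x_i - \sum_w (\kappa_{wi} - Q_{wi}) \xi_w.
\]
Let $c = 2 + \max_j \norm{\xi_j^0}_r$. On the ball $\max_j \norm{\xi_j - \xi_j^0}_r \leq 1$, the map $\xi \mapsto \xi_w$ is bounded by $c^{\abs{w}}$ and has Lipschitz constant at most $\abs{w} c^{\abs{w}}$. So the last sum, and its Lipschitz constant, tend to zero with $\eps$. The contraction principle gives a unique solution in the ball. By uniqueness it does not depend on $r$, and it equals $\xi^0 + o(1)$.

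Now let $g_w[a] = \psi[a \xi_w] - f_w[a]$, so that $g_\emptyset = 0$. By \eqref{Eq:Product},
\[
\begin{split}
g_{jw}[a] & = g_j[a \xi_w] + f_j[a \xi_w] - \psi[a D_j \xi_w] - f_w[D_j' a] \\
& = g_j[a \xi_w] + g_w[D_j' a].
\end{split}
\]
Therefore $\norm{g_w} \leq \abs{w} c^{\abs{w}} \max_j \norm{g_j}$ in the dual of $\mc{A}_r$. On the other hand, $\sum_w \kappa_{wi} g_w = 0$ by \eqref{Eq:Recursion}. Isolating the terms $\sum_j Q_{ji} g_j$, we get $\max_j \norm{g_j} \leq o(1) \max_j \norm{g_j}$. So all $g_j$, and then all $g_w$, are zero.
\end{proof}

\begin{Defn}
The \emph{modular series} of $\psi$ are
\begin{equation}
\label{Eq:Y}
Y_i = \sum_w \kappa_{iw} \xi_w = x_i + \sum_w (\kappa_{iw} - \kappa_{wi}) \xi_w.
\end{equation}
\end{Defn}

By \eqref{Eq:Recursion} and the proposition,
\begin{equation}
\label{Eq:KMS}
\psi[x_i a] = \psi[a Y_i].
\end{equation}
Moreover $Y = A x + o(1)$, where $A = Q \overline{Q}^{-1}$. The matrix $A$ is similar to a positive definite matrix, $\overline{A} = A^{-1}$, and $A = I$ exactly when $Q$ is real.

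\section{Positivity and the Fock space representation}
\label{Section:Fock}

Denote $\ip{a}{b} = \psi[b^\ast a]$. For now this is only a Hermitian form on $\mc{A}_r$, and adjoints are taken with respect to it. Since $D_j'(b^\ast) = (D_j b)^\ast$, equation \eqref{Eq:Product} gives
\[
\ip{a \xi_j}{b} = f_j[b^\ast a] = \ip{D_j a}{b} + \ip{a}{D_j b}.
\]
That is, $E_j = D_j^\ast$. The key identity is the following.

\begin{Lemma}
\label{Lemma:Gram}
$D_i E_j = \rho(D_i \xi_j)$, and $D_i \xi_j = (Q^{-1})_{ij} + o(1)$.
\end{Lemma}

\begin{proof}
By \eqref{Eq:Product} and Proposition~\ref{Prop:Conjugate},
\[
D_i(a \xi_j) = a D_i \xi_j + \sum_{a = a' x_i a''} a' f_j[a''] = a D_i \xi_j + D_i D_j a.
\]
Also $D_i \xi_j^0 = (\overline{Q}^{-1})_{ji} = (Q^{-1})_{ij}$.
\end{proof}

So $G = [D_i E_j]$ belongs to the Banach algebra of $d \times d$ matrices of right multiplications, and is close to $Q^{-1}$. Its spectrum lies in a disk which is centered on the positive axis and does not contain $0$. We may therefore define $G^{\pm 1/2} = Q^{\mp 1/2} + o(1)$ by binomial series. These are again matrices of right multiplications. Being limits of real polynomials in $G$, they are symmetric with respect to our form. Set
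\[
V_j = \sum_l E_l (G^{-1/2})_{lj}, \qquad V_j^\ast = \sum_l (G^{-1/2})_{jl} D_l.
\]
Then
\begin{equation}
\label{Eq:V}
V_i^\ast V_j = \delta_{ij}, \quad V_j^\ast 1 = 0, \quad \psi \circ V_j = 0, \quad \norm{V_j}_r \leq C r, \quad \norm{V_j^\ast}_r \leq C/r.
\end{equation}
Denote $V_w = V_{w_n} \ldots V_{w_1}$ and $e_w = V_w 1$, so that $V_j e_w = e_{wj}$.

\begin{Thm}
\label{Thm:Positive}
The functional $\psi$ is positive, and $\set{e_w}$ is an orthonormal basis of $L^2(\psi)$. For $r \geq r_1$, the natural map $\mc{A}_r \to L^2(\psi)$ is injective.
\end{Thm}

\begin{proof}
Each $a \in \mc{A}_r$ can be written uniquely as $a = c + \sum_j a_j \xi_j^0$ with $c \in \mf{C}$, and then $\sum_j \norm{a_j}_r \leq (C/r) \norm{a}_r$. Since $\norm{E_j - \rho(\xi_j^0)}_r \leq 2$, for large $r_0$ a Neumann series shows that each $a$ is also of the form $c + \sum_j E_j a_j$. As $G^{1/2}$ is invertible, it is of the form $c + \sum_j V_j b_j$. By \eqref{Eq:V}, $c = \psi[a]$ and $b_j = V_j^\ast a$. Iterating,
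\begin{equation}
\label{Eq:Expansion}
a = \sum_{\abs{w} < n} \ip{a}{e_w} e_w + \sum_{\abs{w} = n} V_w V_w^\ast a.
\end{equation}
By \eqref{Eq:V}, the $e_w$ are orthonormal and
\[
\ip{a}{a} = \sum_{\abs{w} < n} \abs{\ip{a}{e_w}}^2 + \sum_{\abs{w} = n} \ip{V_w^\ast a}{V_w^\ast a}.
\]
The last sum is bounded in absolute value by $d^n (C/r)^{2n} \norm{a}_r^2$, which tends to zero if $r_0$ is large. This proves positivity and Parseval's identity. Finally, if $\ip{a}{a} = 0$, then \eqref{Eq:Expansion} gives
\[
\norm{a}_{r_0} \leq d^n (C r_0)^n (C/r)^n \norm{a}_r
\]
for all $n$. For $r \geq r_1 > d C^2 r_0$, this forces $a = 0$.
\end{proof}

We identify $L^2(\psi)$ with the full Fock space $\mc{F}$ of $\mf{C}^d$ using the basis $\set{e_w}$. Then $1$ is the vacuum vector $\Omega$, and the $V_j$ are the right creation operators. For $h \in (\mf{C}^d)^{\otimes n}$, let $\ell(h)$ be the operator of tensoring by $h$ on the left, and let $\ell_j = \ell(e_j)$. Denote by $X_i$ the operator of left multiplication by $x_i$.

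\begin{Prop}
\label{Prop:Operators}
After increasing $r_1$, the operators $X_i$ and $\rho(x_i)$ on $\mc{F}$ have norm at most $r_1$, and $\rho(x_i)^\ast = \rho(Y_i)$. Moreover:
\begin{enumerate}
\item[(a)]
There are $h_{i,n} \in (\mf{C}^d)^{\otimes n}$ such that
\[
X_i = \psi[x_i] + \sum_{n \geq 1} \left( \ell(h_{i,n}) + \ell(h_{i,n})^\ast \right).
\]
Here $h_{i,1} = Q^{1/2} e_i + o(1)$, and $\sum_{n \geq 2} \theta^n \norm{h_{i,n}} = o(1)$ for each fixed $\theta \geq 1$.
\item[(b)]
The operator $\rho^0(x_i)$ is a linear combination of the $V_l$ and $V_l^\ast$. For some series $a_i, b_{il}, c_{il}$ which are all $o(1)$,
\begin{equation}
\label{Eq:Right}
\rho(x_i) = \rho^0(x_i) + \rho(a_i) + \sum_l \left( \rho(b_{il}) V_l^\ast + V_l \rho(c_{il}) \right).
\end{equation}
\end{enumerate}
In particular, $X_i = X_i^0 + o(1)$ and $\rho(x_i) = \rho^0(x_i) + o(1)$ in operator norm.
\end{Prop}

\begin{proof}
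For boundedness we use the classical argument of Krein and Lax. Suppose that $T$ and its adjoint are bounded on $\mc{A}_{r_0}$, and let $S = T^\ast T$. Iterating $\ip{S^m a}{a}^2 \leq \ip{S^{2m} a}{a} \ip{a}{a}$ and using $\abs{\ip{S^m a}{a}} \leq \norm{S}_{r_0}^m \norm{a}_{r_0}^2$, we get
\[
\ip{Ta}{Ta} \leq \norm{S}_{r_0} \ip{a}{a}.
\]
This applies to $X_i$, which is symmetric, and to $\rho(x_i)$, whose adjoint is $\rho(Y_i)$ by \eqref{Eq:KMS}. It follows that $a(X)$ and $\rho(a)$ have norm at most $\norm{a}_{r_1}$ on $\mc{F}$.

For (a), note that $D_l(x_i a) = x_i D_l a + \delta_{il} \psi[a]$, and that $X_i$ commutes with right multiplications. Since $\psi \circ V_j = 0$, we get $V_l^\ast X_i V_j = \delta_{jl} X_i$. Thus $X_i$ is a multi-Toeplitz operator in the sense of Popescu. Removing common final letters in $\ip{X_i e_u}{e_v}$ shows that $X_i$ has the stated matrix entries, where $h_{i,n}$ is the component of $X_i \Omega$ of degree $n$. Next,
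\[
V_j^\ast x_i = (G^{-1/2})_{ji} 1 = (Q^{1/2})_{ji} + o(1).
\]
This gives $h_{i,1}$. Since the $V_l^\ast$ annihilate constants, it also gives $\abs{\ip{x_i}{e_w}} \leq (C/r)^{\abs{w} - 1} o(1)$ for $\abs{w} \geq 2$. It remains to take $r$ large in terms of $\theta$.

For (b), write
\[
\rho(\xi_j) = D_j + E_j = \sum_l \left( (G^{1/2})_{jl} V_l^\ast + V_l (G^{1/2})_{lj} \right),
\]
and substitute $x = \overline{Q} \xi + o(1)$ and $G^{1/2} = Q^{-1/2} + o(1)$.
\end{proof}

\section{The modular group and the commutant}
\label{Section:Modular}

Denote $M = W^\ast(X_1, \ldots, X_d)$. We continue to write $\psi$ for the vacuum state on $M$.

\begin{Thm}
\label{Thm:Modular}
The state $\psi$ is faithful on $M$, its modular group satisfies $\sigma_{-i}(X_j) = Y_j(X)$, and $M' = W^\ast(\rho(x_1), \ldots, \rho(x_d))$.
\end{Thm}

\begin{proof}
Let $\widetilde{M}$ be the commutant of $W^\ast(\rho(x_1), \ldots, \rho(x_d))$. It contains $M$, because the $X_j$ are self-adjoint and commute with right multiplications. The vector $\Omega$ is cyclic for both left and right multiplications, so it is cyclic and separating for $\widetilde{M}$. Let $\sigma$ be the corresponding modular group of $\widetilde{M}$. For $T \in \widetilde{M}$,
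\[
\ip{X_j T \Omega}{\Omega} = \ip{T \Omega}{\rho(x_j) \Omega} = \ip{T \rho(Y_j) \Omega}{\Omega} = \ip{T Y_j(X) \Omega}{\Omega}.
\]
This relation characterizes the graph of $\sigma_{-i}$ \cite[Theorem~VIII.3.25]{Tak03}. So $\sigma_{-i}(X_j) = Y_j(X)$ and, taking adjoints, $\sigma_{i}(X_j) = Y_j^\ast(X)$. We will show that $M$ is invariant under $\sigma$. By Takesaki's theorem it is then the range of a state-preserving conditional expectation on $\widetilde{M}$. Since $\Omega$ is cyclic for $M$, this implies $M = \widetilde{M}$.

The function $F(z) = A^{-iz} \sigma_z(X) \in \widetilde{M}^d$ is bounded and weak-$\ast$ continuous on the strip $\abs{\operatorname{Im} z} \leq 1$, and analytic inside it. For real $t$, let $\delta(t) = \dist(F(t), M^d)$, so that $\delta(0) = 0$. Since $Y = Ax + o(1)$ and $Y^\ast = A^{-1} x + o(1)$,
\[
F(t + i) - F(t - i) = A^{-it} g(\sigma_t(X)), \qquad g = A Y^\ast - A^{-1} Y = o(1).
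\]
The matrices $A^{it}$ are uniformly bounded. Approximating $\sigma_t(X)$ by a tuple from $M$ and using \eqref{Eq:Lipschitz}, we see that this difference is within $o(1) \delta(t)$ of $M^d$. Integrating $F(z) \sinh^{-2}(\pi (z - t)/2)$ around the strip gives
\[
F'(t) = \frac{\pi}{8i} \int_{\mf{R}} \frac{F(s + i) - F(s - i)}{\cosh^2(\pi (s - t)/2)} \,ds.
\]
Let $m = \sup_t e^{-\abs{t}} \delta(t) < \infty$. Pairing with normal functionals which vanish on $M^d$, we obtain $\dist(F'(t), M^d) \leq o(1) m e^{\abs{t}}$. Integration from $0$ to $t$ gives $m \leq o(1) m$. So $m = 0$, and $\sigma_t(X_j) \in M$ for all $t$.
\end{proof}

\begin{Cor}
\label{Cor:Solid}
$M$ is solid: if $P \subset M$ is diffuse and is the range of a faithful normal conditional expectation, then $P' \cap M$ is injective.
\end{Cor}

\begin{proof}
The Cuntz--Toeplitz algebras $\mc{T}_\ell = C^\ast(\ell_1, \ldots, \ell_d)$ and $\mc{T}_V = C^\ast(V_1, \ldots, V_d)$ are nuclear, and commute modulo compact operators. By Proposition~\ref{Prop:Operators}(a), $X_j \in \mc{T}_\ell$. By \eqref{Eq:Right} and \eqref{Eq:Lipschitz}, the number $\delta = \max_j \dist(\rho(x_j), \mc{T}_V)$ satisfies $\delta \leq o(1) \delta$, so $\rho(x_j) \in \mc{T}_V$. Thus $M$ and $M'$ have weakly dense exact $C^\ast$-subalgebras whose product map into the Calkin algebra is continuous for the minimal tensor norm. This is Ozawa's condition (AO), which implies solidity \cite{Oza04,VV07}.
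\end{proof}

\section{Norm estimates for commutators}
\label{Section:Gap}

Call a polynomial $p$ \emph{invariant} if $p(Ax) = p(x)$. Invariant polynomials form a $\ast$-algebra, and for real $Q$ every polynomial is invariant. We first prove a spectral gap inequality for the Gaussian system, in a form which is stable under perturbation. For real $Q$, it is a case of Dabrowski's inequality \cite{Dab10}.

\begin{Lemma}
\label{Lemma:Gap}
There is a finite set $\mc{P}$ of self-adjoint invariant polynomials such that for all $\zeta \perp \Omega$,
\[
\norm{\zeta}^2 \leq \sum_{p \in \mc{P}} \norm{(p(X^0) - \rho^0(p)) \zeta}^2.
\]
\end{Lemma}

\begin{proof}
The algebra $M^0$ is a free Araki--Woods factor, with $\sigma_t(X^0) = A^{it} X^0$. Let $J$ be its modular conjugation and $N$ the centralizer of the vacuum state. The operators $p(X^0)$ with $p$ invariant are weakly dense in $N$, and for them $\rho^0(p) = J p(X^0)^\ast J$. It is known that $N$ is a factor \cite{Shl97,Nel17}. Hence $N' \cap M^0 = \mf{C}$. Indeed, this algebra is generated by eigenoperators $y$ of $\sigma$. For such $y \neq 0$, both $y^\ast y$ and $y y^\ast$ equal the scalar $\norm{y}^2$, and the KMS condition forces $y \in N$.

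Suppose the lemma fails. Since we may rescale the polynomials, there are unit vectors $\zeta_n \perp \Omega$ such that $(y - J y^\ast J) \zeta_n \to 0$ for all $y$ in the norm closure $\mc{N}$ of the invariant polynomials in $X^0$. A weak limit point of $(\zeta_n)$ is fixed by $u J u J$ for all unitary $u \in N$. The projection onto such vectors maps $y \Omega$, for $y \in M^0$, to the point of minimal norm in the closed convex hull of $\set{u y u^\ast \Omega}$. This point lies in $(N' \cap M^0) \Omega = \mf{C} \Omega$. Therefore $\zeta_n \to 0$ weakly. As in Corollary~\ref{Cor:Solid}, the product map from $\mc{N} \otimes_{\min} J \mc{N} J$ to the Calkin algebra is continuous. So for any self-adjoint $y_1, \ldots, y_m \in \mc{N}$,
\begin{equation}
\label{Eq:Min}
\limsup_n \Bigl\langle \sum_l y_l^2 \zeta_n, \zeta_n \Bigr\rangle \leq \Bigl\| \sum_l y_l \otimes J y_l J \Bigr\|_{\min}.
\end{equation}

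The span of the $X_j^0$ contains an eigenoperator $c = \ell(g) + \ell(g')^\ast$ of $\sigma$ with $g \perp g'$ and $\norm{g} \geq \norm{g'} > 0$. For $A \neq I$ take one with a non-trivial eigenvalue, or its adjoint; for $A = I$ take a circular element. By the formula for cumulants of products \cite{NS06}, $c^\ast c$ and $c c^\ast$ are free, and $c^\ast c$ is free Poisson with rate $\norm{g}^2 / \norm{g'}^2 \geq 1$. So $c^\ast c$ has no atoms, and $C^\ast(1, c^\ast c)$ contains a Haar unitary $u$. The elements
\[
y_l = u^l (c c^\ast - \norm{g'}^2) u^{-l} \in \mc{N}
\]
are free, centered, and have the same variance $v > 0$. Voiculescu's inequality with operator coefficients (see \cite{Jun05}) states that for free centered $y_l$ and arbitrary $z_l$,
\[
\Bigl\| \sum_{l=1}^m y_l \otimes z_l \Bigr\|_{\min} \leq (1 + 2 \sqrt{m}) \max_l \norm{y_l} \norm{z_l}.
\]
Thus the right-hand side of \eqref{Eq:Min} is at most $C \sqrt{m}$. The same inequality for $y_l^2 - v$ shows that the left-hand side is at least $m v - C \sqrt{m}$. For large $m$ this is a contradiction.
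\end{proof}

\begin{Thm}
\label{Thm:Full}
For all $T \in M$,
\begin{equation}
\label{Eq:Poincare}
\norm{(T - \psi[T]) \Omega}^2 \leq 2 \sum_{p \in \mc{P}} \norm{[p(X), T] \Omega}^2.
\end{equation}
Consequently, $M$ is a full factor.
\end{Thm}

\begin{proof}
We have $[p(X), T] \Omega = (p(X) - \rho(p)) (T - \psi[T]) \Omega$. By Proposition~\ref{Prop:Operators},
\[
p(X) - \rho(p) = p(X^0) - \rho^0(p) + o(1),
\]
so \eqref{Eq:Poincare} follows from the lemma. Since $\psi$ is faithful, central elements of $M$ are scalars, and bounded central sequences are trivial.
\end{proof}

\section{Traciality}
\label{Section:Trace}

The state $\psi$ itself is a trace exactly when $Y = x$. In this section we find when $M$ has any trace at all.

\begin{Lemma}
\label{Lemma:Finite}
Suppose that $M$ is semifinite. Then $Q$ is real, and there is a vector $\eta \in \mc{F}$ with $\ip{\eta}{\Omega} = 1$ and $X_j \eta = \rho(Y_j) \eta$ for all $j$.
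\end{Lemma}

\begin{proof}
We use the Gromov--Milman principle that a spectral gap makes Lipschitz functions exponentially integrable. Write $\psi = \operatorname{Tr}(e^H \, \cdot)$, with $H$ self-adjoint and affiliated with the centralizer of $\psi$. Let $J$ and $\Delta$ be the modular objects of $\psi$, and $H' = J H J$. Then $H$ and $H'$ commute, $\log \Delta = H - H'$, and $f(H) \Omega = f(H') \Omega$ for bounded Borel $f$.

Let $f_n(s) = \min(e^{-s}, n)$ and $\eta_n = f_n(H) \Omega$. Note that
\[
\abs{f_n(s) - f_n(t)} \leq f_n(t) \left( \abs{e^{s-t} - 1} + \abs{e^{t-s} - 1} \right).
\]
For $p \in \mc{P}$, Theorem~\ref{Thm:Modular} and invariance give $\sigma_{\pm i}(p(X)) = p(X) + o(1)$. Using the joint functional calculus of $H$ and $H'$,
\[
\begin{split}
\norm{[f_n(H), p(X)] \Omega}
& = \norm{(f_n(H) - f_n(H')) p(X) \Omega} \\
& \leq \sum_{\pm} \norm{f_n(H') (\Delta^{\pm 1} - 1) p(X) \Omega} \\
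& = \sum_{\pm} \norm{(\sigma_{\mp i}(p(X)) - p(X)) \eta_n} \leq o(1) \norm{\eta_n}.
\end{split}
\]
So by \eqref{Eq:Poincare}, uniformly in $n$,
\begin{equation}
\label{Eq:Variance}
\norm{\eta_n - \ip{\eta_n}{\Omega} \Omega} \leq o(1) \norm{\eta_n}.
\end{equation}
In particular $\norm{\eta_n} \leq 2 \ip{\eta_n}{\Omega}$. Choose $b$ with $\psi[\mathbf{1}_{(-\infty, -b)}(H)] \leq 1/16$. Then $\ip{\eta_n}{\Omega} \leq e^b + \norm{\eta_n}/4$, and so $\norm{\eta_n} \leq 4 e^b$. It follows that $\Omega$ is in the domain of $e^{-H}$, and that $\operatorname{Tr}(1) = \psi[e^{-H}]$ is finite.

Let $\eta = e^{-H} \Omega / \operatorname{Tr}(1)$. Then $T \mapsto \ip{T \Omega}{\eta}$ is a tracial state. So $\eta$ is orthogonal to the range of $X_j - \rho(x_j)$, that is, $X_j \eta = \rho(Y_j) \eta$. Finally, $\eta = \Omega + o(1)$ by \eqref{Eq:Variance}, and therefore $(X_j - Y_j(X)) \Omega = o(1)$. Since $Y = Ax + o(1)$, for small $\eps$ this is only possible if $A = I$.
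\end{proof}

When $Q$ is real, a real linear change of variables makes $Q = I$, and multiplies $\eps$ by a constant. The modular series transform in the same way, since by Theorem~\ref{Thm:Positive} they are determined by \eqref{Eq:KMS}.

\begin{Lemma}
\label{Lemma:Analytic}
Let $Q = I$. The vector $\eta$ from Lemma~\ref{Lemma:Finite} equals $k(X) \Omega$ for a series $k = 1 + o(1)$.
\end{Lemma}

\begin{proof}
We conjugate by exponential weights, as in the method of Combes and Thomas. Let $d_j = \ell_j - V_j$, so that $X_j^0 - \rho^0(x_j) = d_j + d_j^\ast$ and $d_j \Omega = d_j^\ast \Omega = 0$. Let $P_\Omega$ be the projection onto $\mf{C} \Omega$. From $\ell_j^\ast V_j = V_j \ell_j^\ast + P_\Omega$ we get
\[
\sum_j (d_j^\ast d_j - d_j d_j^\ast) = 2 (d-1) (1 - P_\Omega).
\]
Fix $\theta \geq 1$ and $m \in \mf{N}$, and let $\Theta$ multiply tensors of length $n$ by $\theta^{\min(n,m)}$. On each level, conjugation by $\Theta$ multiplies $d_j$ by a number at least $1$, and $d_j^\ast$ by a number at most $1$. So for $\zeta \perp \Omega$, with norms taken in $\mc{F}^d$,
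\begin{equation}
\label{Eq:Weighted}
\norm{\left( \Theta (d_j + d_j^\ast) \Theta^{-1} \zeta \right)_j} \geq \norm{(d_j \zeta)_j} - \norm{(d_j^\ast \zeta)_j} \geq \frac{d-1}{2 \sqrt{d}} \norm{\zeta}.
\end{equation}

Let $Z_j = X_j - \rho(Y_j) - d_j - d_j^\ast$. We claim that $\Theta Z_j \Theta^{-1} = o(1)$, uniformly in $m$. For the part $X_j - X_j^0$ this follows from Proposition~\ref{Prop:Operators}(a). For the remaining part, let $r = r_1 + 2 \theta + 1$ and
\[
\beta = \max_j \norm{\Theta \rho(x_j) \Theta^{-1}}.
\]
If $\beta \leq r$, then $\norm{\Theta \rho(a) \Theta^{-1}} \leq \norm{a}_r$ for all $a$, and \eqref{Eq:Right} improves the bound to $\beta \leq 2 \theta + o(1) < r$. The same holds, with the same $r$, when $\theta$ is replaced by any $\theta' \in [1, \theta]$. Since $\beta$ is continuous in $\theta'$ and is at most $r_1$ for $\theta' = 1$, we conclude that $\beta \leq r$. The claim now follows from \eqref{Eq:Right} and $Y_j = x_j + o(1)$.

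Since $(d_j + d_j^\ast)(\eta - \Omega) = - Z_j \eta$, inequality \eqref{Eq:Weighted} gives
\[
\norm{\Theta (\eta - \Omega)} \leq o(1) \left( 1 + \norm{\Theta (\eta - \Omega)} \right).
\]
Letting $m \to \infty$, we see that $\abs{\ip{\eta}{e_w}} \leq \theta^{-\abs{w}} o(1)$ for $w \neq \emptyset$. Here $\theta$ is arbitrary, and $\norm{e_w}_r \leq (Cr)^{\abs{w}}$ for each $r$. So we may take $k = \sum_w \ip{\eta}{e_w} e_w$.
\end{proof}

\begin{Thm}
\label{Thm:Type}
Let $\psi$ be $\eps$-Gaussian with $\eps \leq \eps_0(d,Q)$. The following are equivalent.
\begin{enumerate}
\item[(a)]
$M$ is semifinite.
\item[(b)]
There is a formal power series $k$ with constant term $1$ such that $x_j k = k Y_j$ for all $j$.
\item[(c)]
$M \simeq L(\mf{F}_d)$.
\end{enumerate}
These conditions can hold only if $Q$ is real. When they fail, $M$ is a factor of type $\mathrm{III}_\lambda$ with $0 < \lambda \leq 1$.
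\end{Thm}

\begin{proof}
The implication (a) $\Rightarrow$ (b), and the statement about $Q$, follow from the two lemmas and the injectivity in Theorem~\ref{Thm:Positive}. Clearly (c) implies (a). The last statement holds because a full factor is not of type $\mathrm{III}_0$ \cite{Con74}.

Assume (b). Comparing terms of degrees $0$ and $1$ shows that $Y_j - x_j$ has no such terms. So $A = I$, and we may assume $Q = I$. Let $g$ be homogeneous of positive degree. The monomials in $[x_j, g]$ which do not begin with $x_j$ come only from $g x_j$, and therefore
\[
\sum_j \norm{[x_j, g]}_r \geq (d-1) r \norm{g}_r.
\]
Apply this to the homogeneous components $k_n$ of $k$, using $[x_j, k] = k (Y_j - x_j)$. For every $m$ we get
\[
\sum_{n=1}^m \norm{k_n}_r \leq o(1) \sum_{n=0}^{m} \norm{k_n}_r.
\]
So $k$ converges, and $k = 1 + o(1)$.

Rescale $k$ so that $\psi[k] = 1$, and let $\tau[a] = \psi[ak]$. By \eqref{Eq:KMS}, $\tau[x_j a] = \psi[a k Y_j] = \tau[a x_j]$. Thus $\tau$ is a unital normal tracial functional on the factor $M$. So $M$ is finite and $\tau$ is its tracial state. In particular, we also have $\tau[a] = \psi[k^\ast a]$. Expanding $\psi[k^\ast a k \xi_j] = f_j[k^\ast a k]$ by the product rule, we find that
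\begin{equation}
\label{Eq:SD}
\sum_{a = a' x_j a''} \tau[a'] \tau[a''] = \tau[a \zeta_j], \qquad \zeta_j = k \xi_j - D_j k - D_j' k^\ast = x_j + o(1).
\end{equation}
So the $\zeta_j$ are the conjugate variables for $\tau$, and are self-adjoint. Apply \eqref{Eq:SD} to $[a, x_j]$ and sum over $j$. The left-hand side telescopes to zero, so $\sum_j x_j \zeta_j = \sum_j \zeta_j x_j$ in $M$, and hence as power series. This means that the series is invariant under cyclic rotation of words. Dividing its component of degree $n$ by $n$, we obtain a self-adjoint potential $\frac{1}{2} \sum_j x_j^2 + W$ with $W = o(1)$, whose cyclic gradient is $\zeta$.

The free monotone transport theorem \cite{GS14} provides $r$ and $\delta > 0$ with the following property. A tracial $d$-tuple with norms at most $3$, whose conjugate variables are the cyclic gradient of such a potential with $\norm{W}_r < \delta$, generates $L(\mf{F}_d)$. Since $\norm{X_j} = 2 + o(1)$, this gives (c).
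\end{proof}

\section{Examples}
\label{Section:Examples}

We begin with free convolution powers. Recall that the free cumulants of $\mu^{\boxplus t}$ are $t$ times those of $\mu$.

\begin{Thm}
\label{Thm:Powers}
Let $\mu$ be a self-adjoint unital functional on $\mf{C} \langle x_1, \ldots, x_d \rangle$, $d \geq 2$, with exponentially bounded moments and positive definite covariance $Q$. There is $t_0$ such that for $t \geq t_0$, $\mu^{\boxplus t}$ is a state which is faithful on its von Neumann algebra $M_t$, and $M_t$ is a solid full factor. Either $M_t \simeq L(\mf{F}_d)$ for all $t \geq t_0$, or $M_t$ is of type III for all $t \geq t_0$. The second alternative holds in each of the following cases.
\begin{enumerate}
\item[(a)]
$Q$ is not real.
\item[(b)]
The first order at which the cumulants of $\mu$ are not cyclically symmetric is $n \geq 3$, and for some linear forms with $R[u, v_1] = R[u, v_{n-1}] = 0$,
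\[
R[u, v_1, \ldots, v_{n-1}] \neq R[v_1, \ldots, v_{n-1}, u].
\]
\end{enumerate}
\end{Thm}

\begin{proof}
We may assume that $\mu$ is centered. Its cumulants satisfy $\abs{\kappa_w} \leq K^{\abs{w}}$ for some $K$. After rescaling the variables by $s = t^{-1/2}$, the cumulants of $\mu^{\boxplus t}$ become $s^{\abs{w} - 2} \kappa_w$. This functional is $\eps$-Gaussian with $\eps = K s^{1/3}$. The first statement and case (a) follow from the preceding sections.

The iteration in Proposition~\ref{Prop:Conjugate} converges uniformly for small complex $s$, so the coefficients of $Y_j$ are holomorphic in a common disk around $s = 0$. In each positive degree, fix a left inverse of the injective map $g \mapsto ([x_j, g])_j$. Applied recursively to $[x_j, k] = k (Y_j - x_j)$, with the terms of $Y_j - x_j$ of degrees $0$ and $1$ omitted, these produce the only possible solution $k$ with constant term $1$. Its coefficients are holomorphic in the same disk. Thus condition (b) of Theorem~\ref{Thm:Type} is the vanishing of a family of holomorphic functions of $s$. Either they all vanish identically, or one of them has no zeros in a punctured neighborhood of $0$. This proves the alternative.

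In case (b) we may take $Q = I$. Then $\xi_w^0$ is $x_{w^{op}}$ plus terms of lower degree, and by \eqref{Eq:Y},
\[
s^{2-n} (Y_j - x_j) = \sum_{\abs{w} = n-1} (\kappa_{jw} - \kappa_{wj}) \xi_w^0 + o(1).
\]
Suppose that $[x_j, k] = k (Y_j - x_j)$ for all small $s$. We know that $k = 1 + o(1)$. Take the components of degree $n-1$, divide by $s^{n-2}$, and let $s \to 0$. We obtain a homogeneous polynomial $g$ with
\[
\sum_{\abs{w} = n-1} (\kappa_{jw} - \kappa_{wj}) x_{w^{op}} = x_j g - g x_j.
\]
So the difference of the two cumulants in (b) is a multiple of $R[u, v_{n-1}]$ plus a multiple of $R[u, v_1]$, contrary to the assumption.
\end{proof}

The hypothesis on $Q$ cannot be dropped. If $\mu$ is a state with singular covariance, then some linear combination of the centered variables annihilates the vacuum for every $t$.

\begin{Example}
For the cumulants \eqref{Eq:Cubic}, $\kappa_{123} = s$ and $\kappa_{231} = 0$. So for all small real $s \neq 0$ they define a faithful state on a type III factor. Adding the cumulants for $s$ and $-s$, we see that a semicircular system is the sum of two free triples, each of which generates a type III factor.
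\end{Example}

We now return to the Fock spaces of \cite{AM21}. Up to rescaling, the parameters $(t \phi, \gamma, \Lambda)$ give the same distribution as $(\phi, \gamma/t, \Lambda/\sqrt{t})$, so large $t$ means weak coupling.

\begin{Cor}
\label{Cor:Depth-two}
Let $(\mc{B}, \phi, \gamma, \Lambda)$ be as in \cite{AM21}, with $2 \leq d = \dim \mc{B} < \infty$. For all large $t$, the vacuum is separating for $\Gamma_{\gamma, \Lambda}(\mc{B}, t \phi)$. This algebra is a solid full factor, and is either $L(\mf{F}_d)$ or of type III. It is of type III if $\phi$ is not a trace, or if there are $u, v, y \in \mc{B}$ with
\[
\phi[uv] = \phi[uy] = 0, \qquad \phi[u \Lambda(v \otimes y)] \neq \phi[v \Lambda(y \otimes u)].
\]
\end{Cor}

\begin{proof}
Take a self-adjoint basis $u_1, \ldots, u_d$ of $\mc{B}$. In the formula for the free cumulants of the $X(u_j)$ in \cite[Section~3]{AM21}, each term is a single $\phi$ applied to an expression in $\gamma$ and $\Lambda$. So the cumulants are exponentially bounded and linear in $\phi$. Those of orders two and three are $\phi[uv]$ and $\phi[u \Lambda(v \otimes y)]$. The covariance is positive definite since $\phi$ is faithful, and the vacuum is cyclic by \cite[Section~4]{AM21}. Now apply Theorem~\ref{Thm:Powers}.
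\end{proof}

In the commutative case with $\Lambda(u \otimes v) = \Lambda(u) v$, the alternative can be decided completely.

\begin{Thm}
\label{Thm:Commutative}
Let $\mc{B} = \mf{C}^d$, $d \geq 2$, with minimal projections $p_j$. Let $\Lambda(u \otimes v) = \Lambda(u) v$ and
\[
\phi[p_j] = 1, \qquad \gamma[p_j] = \sum_i C_{ij} p_i, \qquad \Lambda(p_j) = \sum_i B_{ij} p_i,
\]
with real coefficients. For all large $t$, the algebra $\Gamma_{\gamma, \Lambda}(\mc{B}, t \phi)$ is $L(\mf{F}_d)$ if for each $j$, the pair $(B_{ij}, C_{ij})$ is the same for all $i \neq j$. Otherwise it is a factor of type III.
\end{Thm}

\begin{proof}
Let $i \neq j$. On each chain of tensors $p_j^{\otimes n} \otimes p_i \otimes \ldots$, $n \geq 0$, the operator $X(p_j)$ is a Jacobi matrix with parameters
\[
(B_{ij}, B_{jj}, B_{jj}, \ldots), \qquad (t + C_{ij}, t + C_{jj}, t + C_{jj}, \ldots).
\]
Let $\mu_{ij}$ be the corresponding free Meixner measure. Let $\nu_j$ be the measure for the chain starting at $\Omega$, where $B_{ij}$ and $C_{ij}$ are replaced by $0$. After rescaling by $\sqrt{t}$, these parameters tend to the semicircular ones. The continued fraction for the Cauchy transform then shows that for large $t$, $\mu_{ij}$ and $\nu_j$ are absolutely continuous with the same support, and that $d\nu_j / d\mu_{ij} \to 1$ uniformly as $t \to \infty$.

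Suppose that $\mu_{ij} = \mu_j$ does not depend on $i \neq j$. Let $a_l$ be a $\mu_{j_l}$-centered polynomial in $X(p_{j_l})$, with $j_1 \neq j_2 \neq \ldots \neq j_n$. Then $a_l$ maps tensors beginning with $p_{j_{l+1}}$ to tensors beginning with $p_{j_l}$. Therefore
\[
\ip{a_1 \ldots a_n \Omega}{\Omega} = \prod_l \nu_{j_l}[a_l].
\]
This is a conditionally free product \cite{BLS96}, and we write down its density as in \cite{Ric06}. In the free product of the algebras $L^\infty(\mu_j)$, with trace $\tau$, let $h_j = d\nu_j / d\mu_j$ and
\[
h = 1 + \sum_{n \geq 1} \ \sum_{j_1 \neq j_2 \neq \ldots \neq j_n} (h_{j_1} - 1) \ldots (h_{j_n} - 1).
\]
For large $t$ the series converges in norm to a positive invertible element. By freeness, the vacuum state equals $\tau[h \, \cdot \,]$. So the algebra is this free product, which is $L(\mf{F}_d)$, and under its trace $X(p_j)$ has distribution $\mu_j$.

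Conversely, suppose that the algebra has a trace $\tau$. For $i \neq j$, the vacuum distribution of $X(p_i), X(p_j)$ is that of the construction with $d = 2$, for which the assumption of the last paragraph is automatic. Since the vacuum state is faithful by Corollary~\ref{Cor:Depth-two}, $W^\ast(X(p_i), X(p_j))$ is the factor found there. By uniqueness of its trace, the distribution of $X(p_j)$ under $\tau$ is $\mu_{ij}$. So $\mu_{ij}$, and with it $(B_{ij}, C_{ij})$, does not depend on $i \neq j$. In all other cases the algebra is of type III by Corollary~\ref{Cor:Depth-two}.
\end{proof}

\begin{Example}
\label{Example:III-1}
In the preceding theorem, let $d = 3$, $C_{12} \neq 0$, and let all other coefficients be zero. Then $X(p_3)$ is semicircular, and is free from $X(p_1), X(p_2)$. By the proof, the algebra is the free product of $L^\infty[0,1]$ and $(L(\mf{F}_2), \tau[h \, \cdot \,])$, where $h$ is a non-constant quadratic polynomial in $X(p_2)$. In particular, $\log h$ has an absolutely continuous distribution. If $\operatorname{Ad}(h^{i s_n}) \to \mathrm{id}$, then $\abs{\tau[h^{i s_n}]} \to 1$ by fullness, and so $s_n \to 0$.

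By Ueda's theorems \cite{Ued11a,Ued11b}, the invariants $T$ and $\tau$ of such a free product are the common kernel of the modular groups of the two states, and the weakest topology on $\mf{R}$ making these groups continuous. So our factor is of type $\mathrm{III}_1$, and its $\tau$ invariant is the usual topology. Therefore it has no almost periodic state \cite{Con74}, and is not isomorphic to the algebra of any finite free Gaussian system. This holds for arbitrarily large $t$.
\end{Example}

\begin{Example}
\label{Example:Continuous}
The coupling in \cite{LS08} takes one value above the diagonal and another below it. When these values differ, Theorem~\ref{Thm:Commutative} shows that its discrete version on $d \geq 3$ points gives a type III factor for large $t$.

The continuous version behaves differently. Let $\mc{B} = L^\infty[0,1]$ with $\phi$ the Lebesgue integral, $\Lambda = 0$, and $\gamma[f](x) = \int w(x,y) f(y) \,dy$. Assume that $w \geq -1$ is bounded, and that $w(x, \cdot) \neq 0$ for almost every $x$. Partition an interval $I$ into intervals $I_l$. The creation operators for the functions $\mathbf{1}_{I_l}$ have orthogonal ranges, and norms of order $\abs{I_l}^{1/2}$. So as the mesh tends to zero,
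\[
\sum_l X(\mathbf{1}_{I_l})^2 - t \abs{I}
\]
converges in norm to the operator which multiplies the first component of a tensor by $\gamma[\mathbf{1}_I]$ and annihilates $\Omega$. As $I$ varies, the common kernel of these operators is $\mf{C} \Omega$. So the algebra contains $P_\Omega$. Since $\Omega$ is cyclic, $\Gamma_{\gamma, 0}(\mc{B}, t \phi)$ consists of all bounded operators, for every $t \geq 1$.
\end{Example}

\begin{thebibliography}{Ued11b}

\bibitem[AM21]{AM21}
Michael Anshelevich and Jacob Mashburn, \emph{Some Fock spaces with depth two action}, arXiv:2103.13936, 2021.

\bibitem[AM22]{AM22}
Michael Anshelevich and Jacob Mashburn, \emph{Fock representation of free convolution powers}, arXiv:2207.12481, 2022.

\bibitem[Ans07]{Ans07}
Michael Anshelevich, \emph{Free Meixner states}, Comm. Math. Phys. \textbf{276} (2007), 863--899.

\bibitem[BLS96]{BLS96}
Marek Bo{\.z}ejko, Michael Leinert, and Roland Speicher, \emph{Convolution and limit theorems for conditionally free random variables}, Pacific J. Math. \textbf{175} (1996), 357--388.

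\bibitem[BV95]{BV95}
Hari Bercovici and Dan Voiculescu, \emph{Superconvergence to the central limit and failure of the Cram\'er theorem for free random variables}, Probab. Theory Related Fields \textbf{103} (1995), 215--222.

\bibitem[CLR26]{CLR26}
Vitonofrio Crismale, Yun Gang Lu, and \'Eric Ricard, \emph{Periodicity, type $II_1$ factors and free Poisson laws in interacting Fock spaces}, arXiv:2606.18162, 2026.

\bibitem[Con74]{Con74}
Alain Connes, \emph{Almost periodic states and factors of type $\mathrm{III}_1$}, J. Funct. Anal. \textbf{16} (1974), 415--445.

\bibitem[Dab10]{Dab10}
Yoann Dabrowski, \emph{A note about proving non-$\Gamma$ under a finite non-microstates free Fisher information assumption}, J. Funct. Anal. \textbf{258} (2010), 3662--3674.

\bibitem[GS14]{GS14}
Alice Guionnet and Dimitri Shlyakhtenko, \emph{Free monotone transport}, Invent. Math. \textbf{197} (2014), 613--661.

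\bibitem[Jek26]{Jek26}
David Jekel, \emph{On counterexamples to the unification of free entropy}, arXiv:2610.27243, 2026.

\bibitem[Jun05]{Jun05}
Marius Junge, \emph{Embedding of the operator space $OH$ and the logarithmic `little Grothendieck inequality'}, Invent. Math. \textbf{161} (2005), 225--286.

\bibitem[LS08]{LS08}
Romuald Lenczewski and Rafa{\l} Sa{\l}apata, \emph{Noncommutative Brownian motions associated with Kesten distributions and related Poisson processes}, Infin. Dimens. Anal. Quantum Probab. Relat. Top. \textbf{11} (2008), 351--375.

\bibitem[Nel15]{Nel15}
Brent Nelson, \emph{Free monotone transport without a trace}, Comm. Math. Phys. \textbf{334} (2015), 1245--1298.

\bibitem[Nel17]{Nel17}
Brent Nelson, \emph{On finite free Fisher information for eigenvectors of a modular operator}, J. Funct. Anal. \textbf{273} (2017), 2292--2352.

\bibitem[NS06]{NS06}
Alexandru Nica and Roland Speicher, \emph{Lectures on the combinatorics of free probability}, London Mathematical Society Lecture Note Series, vol.~335, Cambridge University Press, 2006.

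\bibitem[Oza04]{Oza04}
Narutaka Ozawa, \emph{Solid von Neumann algebras}, Acta Math. \textbf{192} (2004), 111--117.

\bibitem[Ric06]{Ric06}
\'Eric Ricard, \emph{The von Neumann algebras generated by $t$-Gaussians}, Ann. Inst. Fourier (Grenoble) \textbf{56} (2006), 475--498.

\bibitem[Shl97]{Shl97}
Dimitri Shlyakhtenko, \emph{Free quasi-free states}, Pacific J. Math. \textbf{177} (1997), 329--368.

\bibitem[Tak03]{Tak03}
Masamichi Takesaki, \emph{Theory of operator algebras II}, Encyclopaedia of Mathematical Sciences, vol.~125, Springer-Verlag, Berlin, 2003.

\bibitem[Ued11a]{Ued11a}
Yoshimichi Ueda, \emph{Factoriality, type classification and fullness for free product von Neumann algebras}, Adv. Math. \textbf{228} (2011), 2647--2671.

\bibitem[Ued11b]{Ued11b}
Yoshimichi Ueda, \emph{On type $\mathrm{III}_1$ factors arising as free products}, Math. Res. Lett. \textbf{18} (2011), 909--920.

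\bibitem[Voi98]{Voi98}
Dan Voiculescu, \emph{The analogues of entropy and of Fisher's information measure in free probability theory. V. Noncommutative Hilbert transforms}, Invent. Math. \textbf{132} (1998), 189--227.

\bibitem[VV07]{VV07}
Stefaan Vaes and Roland Vergnioux, \emph{The boundary of universal discrete quantum groups, exactness, and factoriality}, Duke Math. J. \textbf{140} (2007), 35--84.

\end{thebibliography}

\end{document}
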